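\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{quest}{Question}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Oscillation in $p$-adic analytic towers]{Oscillation of Iwasawa coinvariants and of Betti numbers in $p$-adic analytic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
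Let $G$ be a uniform pro-$p$ group of dimension $d$ and let $M$ be a finitely generated $\Fp[[G]]$-module of dimension $c$. The space of $G^{p^n}$-coinvariants of $M$ has dimension comparable to $p^{cn}$, and for abelian $G$ the ratio converges by a theorem of Monsky. We show that it need not converge in general: there are counterexamples for every prime $p$ and all $3\leq c<d$. We also construct closed hyperbolic $3$-manifolds with $\SL_m(\Zp)$-towers of covers in which the first Betti number, over $\Fp$ and over $\Q$, has order $p^{(d-1)n}$ but has no leading coefficient.
\end{abstract}

\maketitle
\let\le=\leqslant \let\leq=\leqslant
\let\ge=\geqslant \let\geq=\geqslant

\section{Introduction}

\subsection{Growth of coinvariants}\label{Growth}
Let $G$ be a uniform pro-$p$ group of dimension $d$, let $G_n=G^{p^n}$, and let
\[\Omega_G:=\varprojlim \Fp[G/G_n]\]
be its Iwasawa algebra. A nonzero finitely generated $\Omega_G$-module $M$ has a canonical dimension $c$, an integer between $0$ and $d$. The coinvariants $M_{G_n}$ are finite, and their size governs the growth of homology in $p$-adic analytic towers of covering spaces. Dually, it gives the growth of fixed vectors in admissible mod $p$ representations.

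Emerton and Pa\v{s}k\={u}nas \cite[Proposition 2.18]{EP} proved that there are real numbers $a\geq b>0$ such that
\begin{equation}\label{EPbound}
bp^{cn}+O(p^{(c-1)n})\leq \dim M_{G_n}\leq ap^{cn}+O(p^{(c-1)n}).
\end{equation}
This determines the exponent of growth. The present paper is about the coefficient.

\begin{quest} Does $\dim M_{G_n}/p^{cn}$ converge as $n\to\infty$?
\end{quest}

\subsection{Earlier work}\label{Earlier}
If $G$ is abelian then $\Omega_G$ is a power series ring and $\dim M_{G_n}$ is the Hilbert--Kunz function of $M$. Monsky \cite{Mon} proved that the limit exists in this case; it is the \emph{Hilbert--Kunz multiplicity}. Thus Question \ref{Growth} asks whether this multiplicity exists for noncommutative Iwasawa algebras. For arbitrary $G$ and $c=d$, Harris proved that the limit exists and equals the rank of $M$; see \cite{Har} and \cite[Theorem 2.1]{BLLS}.

An asymptotic formula with a single leading coefficient is stated for all $G$ and $M$ by Calegari and Emerton \cite{CE}. The later accounts \cite{EP} and \cite{Vig} record only the two-sided estimate \eqref{EPbound}. Its constants are the normalised Hilbert--Samuel multiplicity and the Hilbert--Kunz multiplicity of the commutative graded module $\gr M$, and these differ in general. As far as we know, no module was known for which the limit fails to exist. In commutative algebra, failure of convergence has been found for the \emph{generalized} Hilbert--Kunz function \cite{GHK}, which is a different invariant.

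\subsection{Modules without a multiplicity}
The answer to Question \ref{Growth} is negative, already for a module with one generator and one relation over a four-dimensional group. Let $\mathfrak h$ be the Lie algebra $\Qp^3\rtimes\Qp$ in which the second factor acts on the first by scalar multiplication.

\begin{MainThm}\label{ThmA}
Let $G$ be a uniform pro-$p$ group of dimension $d$ whose Lie algebra contains a copy of $\mathfrak h$. Then there exists $\phi\in\Omega_G$ such that $M=\Omega_G/\Omega_G\phi$ has dimension $d-1$ and
\[1\leq \liminf_{n\to\infty}\frac{\dim M_{G_n}}{p^{(d-1)n}}<\limsup_{n\to\infty}\frac{\dim M_{G_n}}{p^{(d-1)n}}=2.\]
\end{MainThm}

The proof is given in (\ref{PfA}). The theorem applies to the uniform open subgroups of $\SL_m(\Qp)$ for $m\geq4$, of $\mathrm{Sp}_{2m}(\Qp)$ for $m\geq 2$, and of $\SL_2(F)$ for $[F:\Qp]\geq3$. It also decides the question for all pairs $(c,d)$ except those with $c=2<d$.

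\begin{MainThm}\label{ThmB}
Let $p$ be any prime.
\begin{enumerate}[{(}a{)}]
\item If $c\leq1$ or $c=d$, then the limit in Question \ref{Growth} always exists.
\item If $3\leq c<d$, then it fails to exist for some uniform group of dimension $d$ and some module of dimension $c$.
\end{enumerate}
\end{MainThm}

This is proved in (\ref{PfB}); the new assertion is (b).

\subsection{Towers of $3$-manifolds}\label{Towers}
Let $X$ be a compact connected manifold and let $\rho:\pi_1X\to\GL_m(\Zp)$ be a homomorphism whose image has closure of dimension $d$. Write $X_n$ for the cover of $X$ corresponding to the kernel of $\rho$ modulo $p^n$. For $k=\Fp$ or $\Q$, Bergeron, Linnell, L\"uck and Sauer \cite{BLLS} proved that
\[b_i(X_n;k)=\beta p^{dn}+O(p^{(d-1)n})\]
for some constant $\beta$. Now let $X$ be an orientable $3$-manifold, $d>3$ and $k=\Fp$. Calegari and Emerton \cite{CE} showed that $b_1(X_n;\Fp)$ grows at least as fast as $p^{(d-1)n}$. When $\beta=0$, their main theorem states that it is asymptotic to a constant multiple of $p^{(d-1)n}$.

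A counterexample to Question \ref{Growth} does not by itself say anything about this, because the modules arising from manifolds are presented by elements of an abstract group ring, not by arbitrary power series. We show that oscillation occurs here too.

\begin{MainThm}\label{ThmC}
Let $p$ be any prime, let $m\geq5$ and put $d=m^2-1$. There is a closed orientable hyperbolic $3$-manifold $X$ and a homomorphism $\rho:\pi_1X\to\SL_m(\Zp)$ with dense image such that, for both $k=\Fp$ and $k=\Q$,
\[0<\liminf_{n\to\infty}\frac{b_1(X_n;k)}{p^{(d-1)n}}<\limsup_{n\to\infty}\frac{b_1(X_n;k)}{p^{(d-1)n}}<\infty.\]
\end{MainThm}

The proof is given in (\ref{PfC}). The order of growth is the one found in \cite{CE}; it is the leading constant that does not exist.

\subsection{The method}
Put $q=p^n$. For the modules that we use, $\dim M_{G_n}$ equals $2q^r$ minus the rank of convolution on $(\Z/q\Z)^r$ by a weighted sum of $N$ lines. This rank is $o(q^r)$ when $N=o(q)$. Our main technical result, Theorem \ref{Key}, shows that it is a positive proportion of $q^r$ when $N$ is a small multiple of $q$ and the directions of the lines fill a two-dimensional box. Letting $N$ increase in widely spaced jumps makes both situations occur infinitely often.

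Ranks of incidence matrices over $\Z/p^n\Z$ have been studied in connection with the Kakeya problem \cite{DD,Ars,Dhar,LT}. Our use of the valuations of differences of interpolation nodes is in the spirit of \cite{Ars} and \cite{Dhar}.

We do not settle Question \ref{Growth} for $c=2$, and so it remains open for subgroups of $\SL_2(\Zp)$. The homomorphism in Theorem \ref{ThmC} involves a lacunary $p$-adic integer and is not claimed to be injective, so arithmetic congruence towers are not covered either.

\section{Generalities}

All modules are left modules. The letter $q$ always stands for $p^n$ with $n\geq1$, and $k$ is either $\Fp$ or $\Q$.

\subsection{Coranks}\label{Cork}
For a finite group $Q$ and $\phi\in k[Q]$, put
\[\cork_Q(\phi):=\dim_k k[Q]/k[Q]\phi.\]
We use the same notation when $\phi$ lies in a ring with an evident map to $k[Q]$. Thus $\dim M_{G_n}=\cork_{G/G_n}(\phi)$ for $M=\Omega_G/\Omega_G\phi$. If $Q'\leq Q$ then $k[Q]$ is a free right $k[Q']$-module, so
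\begin{equation}\label{Ind}
\cork_Q(\phi)=|Q:Q'|\cork_{Q'}(\phi)\qquad\mbox{for all }\phi\in k[Q'].
\end{equation}

\subsection{Modules of dimension one}\label{DimOne}
The following is a direct consequence of the proof of \eqref{EPbound}.

\begin{lem} If $M$ has dimension one then $\dim M_{G_n}=eq+O(1)$ for some $e>0$.
\end{lem}
\begin{proof}
The graded ring of $\Omega_G$ for the filtration by powers of its maximal ideal is a polynomial ring $\Fp[X_1,\ldots,X_d]$, and $W=\gr M$ has Krull dimension one. By the proof of \cite[Proposition 2.18]{EP},
\[\dim W/(X_1,\ldots,X_d)^qW\leq\dim M_{G_n}\leq\dim W/(X_1^q,\ldots,X_d^q)W.\]
The left-hand side is $eq+O(1)$, where $e$ is the multiplicity of $W$. After extending the ground field we can find a linear form $x$ such that $W$ is finitely generated over the polynomial ring in $x$; its rank is then $e$. As $x^q\in(X_1^q,\ldots,X_d^q)$, the right-hand side is at most $\dim W/x^qW=eq+O(1)$.
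\end{proof}

\section{Sums of lines}\label{Lines}

\subsection{Notation}
Let $A$ be a free $\Zp$-module of rank $r\geq3$ with a basis whose first three members are $e_0,e_1,e_2$. Let $A'$ be the span of the basis vectors other than $e_0$. We write $[a]$ for $a\in A$ regarded as an element of a group ring. Put
\[R:=\Fp[[A]],\qquad R':=\Fp[[A']],\qquad t:=[e_0]-1,\]
so that $R=R'[[t]]$ is a power series ring in $r$ variables. Let $\m$ be its maximal ideal, and let $\ord$ be the $\m$-adic valuation, extended to the field of fractions. If $\m^{[q]}$ is the ideal generated by the $q$-th powers of the elements of $\m$, then $R/\m^{[q]}=\Fp[A/qA]$.

For $a\in p^sA\setminus p^{s+1}A$ put $\nu(a):=p^s$; then $\ord([a]-1)=\nu(a)$. For $v\in A'$ define
\[z_v:=[-v]-1\in R'\qquad\mbox{and}\qquad \ell_v:=[e_0+v]-1=[v](t-z_v).\]
Substituting $z_v$ for $t$ gives a homomorphism $f\mapsto f(z_v)$ from $R$ to $R'$ which does not decrease $\ord$. For distinct $v,w\in A'$ we have
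\begin{equation}\label{Contact}
\ord \ell_w(z_v)=\ord(z_v-z_w)=\nu(v-w).
\end{equation}
Note that $\ell_v^{q-1}=\sum_{j=0}^{q-1}[j(e_0+v)]$ maps to the characteristic function of a line in $A/qA$.

\subsection{Energy}\label{Energy}
The \emph{energy} of a nonempty finite subset $S$ of $A'$ is
\[E(S):=\max_{v\in S}\sum_{w\in S\setminus\{v\}}\nu(v-w).\]
For a positive integer $K$, let $B_K:=\{ie_1+je_2: 0\leq i,j<K\}$.

\begin{lem} Let $\pi\in\Zp$ have valuation $\kappa$. If $S\subseteq\pi B_K$ then $E(S)\leq8p^\kappa K^2$.
\end{lem}
\begin{proof}
We may assume that $\pi=1$. If $v,w\in B_K$ are distinct then $\nu(v-w)<K$. For $p^s<K$, the number of $w\in B_K$ congruent to a given $v$ modulo $p^sA$ is at most $\lceil K/p^s\rceil^2\leq4K^2/p^{2s}$. Hence $E(S)\leq\sum_{s\geq0}p^s\cdot4K^2/p^{2s}\leq8K^2$.
\end{proof}

So the energy of a two-dimensional box is linear in its cardinality. The energy of $N$ consecutive multiples of $e_1$ has order $N\log N$, and this is the reason for assuming that $r\geq3$.

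\subsection{Interpolation}\label{Interp}
Let $S\subseteq A'$ have $N\geq1$ elements.

\begin{lem} If $f\in R$ satisfies $\ord f(z_v)>E(S)$ for all $v\in S$, then $f\in\m^N$.
\end{lem}
\begin{proof}
The polynomial $\Pi=\prod_{v\in S}(t-z_v)$ is distinguished and lies in $\m^N$. By Weierstrass division, $f=f_1\Pi+f_2$ with $f_1\in R$ and $f_2\in R'[t]$ of degree less than $N$. Since $f_2(z_v)=f(z_v)$, Lagrange's formula gives
\[f_2=\sum_{v\in S}f(z_v)\prod_{w\in S\setminus\{v\}}\frac{t-z_w}{z_v-z_w}.\]
Each $t-z_w$ has order $1$. By \eqref{Contact}, every term of the sum has order at least $(E(S)+1)+(N-1)-E(S)=N$. So $f_2\in\m^N$, and the result follows.
\end{proof}

\subsection{The rank of a sum of lines}\label{Key}
The point of the next result is that it needs no genericity assumption on the coefficients.

\begin{thm} Let $S\subseteq A'$ have $N\geq1$ elements, let $D\geq 0$, and for each $v\in S$ let $h_v\in R'$ satisfy $\ord h_v\leq D$. If $q>2E(S)+D$, then the ideal of $\Fp[A/qA]$ generated by
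\[T:=\sum_{v\in S}h_v\ell_v^{q-1}\]
has dimension at least $N^r/r!$.
\end{thm}
\begin{proof}
Let $I=\{f\in R: fT\in\m^{[q]}\}$, so that the ideal in question is isomorphic to $R/I$. Fix $f\in I$ and $v\in S$, and put
\[f':=fh_v\prod_{w\in S\setminus\{v\}}\ell_w.\]
Multiply $fT$ by $\prod_{w\neq v}\ell_w$. The term indexed by any $w\neq v$ becomes a multiple of $\ell_w^q\in\m^{[q]}$, and therefore $f'\ell_v^{q-1}\in\m^{[q]}$.

Let $s_1,\ldots,s_{r-1}$ be a regular system of parameters of $R'$. Together with $\ell_v$ they form one of $R$, so $\m^{[q]}=(\ell_v^q,s_1^q,\ldots,s_{r-1}^q)$. It follows that
\[f'\in(\ell_v,s_1^q,\ldots,s_{r-1}^q),\]
and hence $\ord f'(z_v)\geq q$. Using \eqref{Contact} we obtain
\[\ord f(z_v)\geq q-D-E(S)>E(S).\]
This holds for every $v\in S$, so $I\subseteq\m^N$ by Lemma \ref{Interp}. Therefore
\[\dim R/I\geq\dim R/\m^N=\binom{N+r-1}{r}\geq\frac{N^r}{r!}.\qedhere\]
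\end{proof}

\section{Modules with one relation}

\subsection{Two groups}\label{Groups}
We keep the notation of \S\ref{Lines}, and consider two choices of $A$, of an automorphism $\sigma$ of $A$ and of a scalar $\lambda$.
\begin{enumerate}[{(}I{)}]
\item $A$ has basis $e_0,e_1,e_2$, and $\sigma$ is multiplication by some $\lambda\in1+2p\Zp$ with $\lambda\neq1$.
\item $A$ has basis $e_0,e_1,e_2,a_1,a_2$, with $\sigma e_i=e_i$ and $\sigma a_i=a_i+e_i$. Here we put $\lambda=1$.
\end{enumerate}
In either case define an affine map $\tau:A\to A$ and its displacement by
\[\tau(a):=\sigma a+e_0,\qquad\partial a:=\tau(a)-a=e_0+(\sigma-1)a.\]
Then $\partial a\notin pA$ and $\sigma(\partial a)=\lambda\,\partial a$ for all $a\in A$. Consequently
\[\tau^i(a)=a+n_i\,\partial a,\qquad\mbox{where } n_i=1+\lambda+\cdots+\lambda^{i-1}.\]
Because $\lambda\in1+2p\Zp$, the numbers $n_i-n_j$ and $i-j$ have the same valuation. So $\tau^q$ and $\sigma^q$ act trivially on $A/qA$, and
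\begin{equation}\label{Orbit}
\sum_{i=0}^{q-1}[\tau^i(a)]=[a]\sum_{j=0}^{q-1}[j\,\partial a]\qquad\mbox{in }\Z[A/qA].
\end{equation}

Let $H:=A\rtimes g^{\Zp}$, where $g[a]g^{-1}=[\sigma a]$. The subgroup $H_n:=qA\rtimes g^{q\Zp}$ is normal of index $q^{r+1}$. In case (I) the group $H$ is powerful and torsion-free, hence uniform, and comparing indices shows that $H_n=H^{p^n}$.

\subsection{A formula for the corank}\label{Formula}
Extend $\sigma$ and $\tau$ linearly to $k[A/qA]$, so that $\tau(f)=y_0\sigma(f)$ with $y_0:=[e_0]$. For $u\in k[A/qA]$ put
\[T_q(u):=\sum_{i=0}^{q-1}\tau^i(u)\qquad\mbox{and}\qquad\rk_q(u):=\dim_k\big(T_q(u)\,k[A/qA]\big).\]

\begin{prop} If $u$ is a unit of $k[A/qA]$, then
\[\cork_{H/H_n}\big((g-y_0)u^{-1}(g-1)\big)=2q^r-\rk_q(u).\]
In particular this corank lies between $q^r$ and $2q^r$.
\end{prop}
\begin{proof}
Put $C=k[A/qA]$, and let $\mathcal S=C[g;\sigma]$ be the skew polynomial ring. The element $g^q$ is central in $\mathcal S$, and $k[H/H_n]=\mathcal S/(g^q-1)\mathcal S$. The polynomial $\phi=(g-y_0)u^{-1}(g-1)$ has degree two and its leading coefficient is a unit. So $V=\mathcal S/\mathcal S\phi$ is a free $C$-module on the images $\xi_1$ of $u^{-1}(g-1)$ and $\xi_2$ of $1$. We have
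\[g(f\xi_1)=\tau(f)\xi_1\quad\mbox{for }f\in C,\qquad g\xi_2=\xi_2+u\xi_1.\]
Iterating gives $g^q\xi_1=\xi_1$ and $g^q\xi_2=\xi_2+T_q(u)\xi_1$. As $g^q-1$ acts $C$-linearly, $(g^q-1)V=T_q(u)C\xi_1$. The corank of $\phi$ is the dimension of $V/(g^q-1)V$, which is $2q^r-\rk_q(u)$.
\end{proof}

\subsection{Estimates for $\rk_q(u)$}\label{Est}
Suppose that $u=\sum_{a\in\Sigma}h_a[a]$, where $\Sigma$ is a finite subset of $A'$ and each coefficient $h_a$ is fixed by $\sigma$.

\begin{lem}
\begin{enumerate}[{(}i{)}]
\item $\rk_q(u)\leq|\Sigma|\,q^{r-1}$.
\item If $k=\Fp$, then $T_q(u)=\sum_{a\in\Sigma}h_a[a]\,\ell_{(\sigma-1)a}^{q-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\tau(h_a[a])=h_a[\tau(a)]$, equation \eqref{Orbit} gives
\[T_q(u)=\sum_{a\in\Sigma}h_a[a]\sum_{j=0}^{q-1}[j\,\partial a].\]
The inner sum runs over a subgroup of order $q$, so it generates an ideal of dimension $q^{r-1}$. This proves (i). Part (ii) follows because $\partial a=e_0+(\sigma-1)a$ and $(\sigma-1)A'\subseteq A'$.
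\end{proof}

\section{Proofs of Theorems \ref{ThmA} and \ref{ThmB}}

\subsection{A lacunary series}\label{Lacunary}
Let $H$ be as in case (I) of (\ref{Groups}), let $k=\Fp$, and let $\kappa$ be the valuation of $\lambda-1$. Put $t_i=[e_i]-1$ and $K_j=p^{3^j}$, and define
\[u:=1+\sum_{j\geq1}(t_1t_2)^{K_j-1}\in R^\times,\qquad\phi:=(g-y_0)u^{-1}(g-1)\in\Omega_H.\]

\begin{prop} The sequence $\cork_{H/H_n}(\phi)/q^3$ takes values in $[1,2]$. Its upper limit is $2$ and its lower limit is less than $2$.
\end{prop}
\begin{proof}
Fix $j\geq2$ and let $u_j$ be the partial sum of $u$ ending with the $j$-th term. If $q<K_{j+1}$ then $u\equiv u_j$ modulo $\m^{[q]}$. When $K$ is a power of $p$ we have $(t_1t_2)^{K-1}=\sum_{a\in B_K}[a]$. Therefore
\[u_j=\sum_{a\in\Sigma_j}h_a[a],\qquad\mbox{with } h_a\in\Fp^\times\mbox{ and } B_{K_j}\setminus B_{K_{j-1}}\subseteq\Sigma_j\subseteq B_{K_j}.\]
In particular $K_j^2/2\leq|\Sigma_j|\leq K_j^2$.

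First take $q=K_{j+1}/p=K_j^3/p$. By Lemma \ref{Est}(i),
\[\rk_q(u)/q^3\leq K_j^2/q=p/K_j,\]
which tends to zero with $j$.

Next take $q=p^{5+\kappa}K_j^2$, which is less than $K_{j+1}$ for large $j$. The set $S=(\lambda-1)\Sigma_j$ satisfies $2E(S)\leq16p^\kappa K_j^2<q$ by Lemma \ref{Energy}. The elements $h_a[a]$ are units of $R'$, so Lemma \ref{Est}(ii) allows us to apply Theorem \ref{Key} with $D=0$. This gives
\[\rk_q(u)\geq\frac{(K_j^2/2)^3}{6}=\frac{q^3}{48\,p^{15+3\kappa}}.\]
Now apply Proposition \ref{Formula}.
\end{proof}

\subsection{Proof of Theorem \ref{ThmA}}\label{PfA}
Let $L$ be the $\Zp$-Lie algebra of $G$. It has the same underlying set as $G$, and $G_n=p^nL$. By \cite[Proposition 4.31]{DDMS}, a subalgebra of $L$ with torsion-free quotient is a closed uniform subgroup of $G$. We apply this to $H:=L\cap\mathfrak h$ and to $A:=L\cap[\mathfrak h,\mathfrak h]$. Note that $H\cap G_n=H^{p^n}$.

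The Lie algebra $H$ has the form $A\oplus\Zp g$, where $A$ is an abelian ideal of rank $3$ on which $g$ acts by a nonzero scalar $\mu$. Since $[L,L]\subseteq2pL$, we have $\mu\in2p\Zp$. So the group $H$ is as in case (I) of (\ref{Groups}), with $\lambda=\exp\mu$.

Let $\phi\in\Omega_H\subseteq\Omega_G$ be the element of (\ref{Lacunary}), and let $M=\Omega_G/\Omega_G\phi$. By \eqref{Ind},
\[\dim M_{G_n}=q^{d-4}\cork_{H/H_n}(\phi).\]
Proposition \ref{Lacunary} gives the assertions about the two limits, and \eqref{EPbound} then shows that $M$ has dimension $d-1$. \qed

\subsection{Proof of Theorem \ref{ThmB}}\label{PfB}
(a) If $c=0$ then $M$ is finite and $\dim M_{G_n}$ is eventually constant. The case $c=1$ is Lemma \ref{DimOne}, and the case $c=d$ is the theorem of Harris quoted in (\ref{Earlier}).

(b) Let $H$ be as in case (I) of (\ref{Groups}). Theorem \ref{ThmA} provides a module of dimension $c$ over $G'=H\times\Zp^{c-3}$ for which the limit does not exist. Inflate it to $G'\times\Zp^{d-c-1}$. This does not change the coinvariants, so by \eqref{EPbound} it does not change the dimension. \qed

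\section{A relation with finite support}

The element $\phi$ of (\ref{Lacunary}) is an infinite series. In this section we replace it by an element of $\Z[H]$, by moving the lacunary behaviour into a single exponent. Here $H$ is as in case (II) of (\ref{Groups}), so $r=5$. We write $x_i=[a_i]$ and $y_i=[e_i]$; thus $\sigma(x_i)=x_iy_i$ and $\sigma(y_i)=y_i$.

\subsection{A telescoping product}\label{Tele}
Let $\theta(x)=1-x+x^2$. For $\beta\in\Zp$ define
\[U_\beta:=\theta(x_1y_1^\beta)\,\theta(x_2y_2^\beta)\in\Z[A]\qquad\mbox{and}\qquad\phi_\beta:=(U_0\,g-y_0U_\beta)(g-1)\in\Z[H].\]
The image of $\phi_\beta$ in $\Z[H/H_n]$ depends only on $\beta$ modulo $q$. Each $U_\beta$ has augmentation $1$. It is therefore a unit in the local ring $\Z_{(p)}[A/qA]$, and hence in $k[A/qA]$.

\begin{lem} Let $\beta$ be a positive integer and let $u_\beta=U_0U_1\cdots U_{\beta-1}$. Then
\[\cork_{H/H_n}(\phi_\beta)=2q^5-\rk_q(u_\beta).\]
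\end{lem}
\begin{proof}
Since $\sigma(U_i)=U_{i+1}$, we have $U_0\,\sigma(u_\beta)=U_\beta u_\beta$. Multiplying the identity $(g-y_0)u_\beta^{-1}=\sigma(u_\beta)^{-1}g-y_0u_\beta^{-1}$ on the left by this unit gives $U_0\,g-y_0U_\beta$. So $\phi_\beta$ generates the same left ideal of $k[H/H_n]$ as $(g-y_0)u_\beta^{-1}(g-1)$, and Proposition \ref{Formula} applies.
\end{proof}

\subsection{The coefficients of $u_\beta$}\label{Coeff}
Let $\beta$ be a positive integer and put $K=2\beta+1$.

\begin{lem} For both $k=\Fp$ and $k=\Q$,
\begin{enumerate}[{(}i{)}]
\item $\rk_q(u_\beta)\leq K^2q^4$;
\item $\rk_q(u_\beta)\geq K^{10}/120$ whenever $q>17K^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\prod_{l=0}^{\beta-1}\theta(xy^l)=\sum_{i=0}^{K-1}h_i(y)x^i$ with $h_i\in\Z[y]$. Then
\[u_\beta=\sum_{0\leq i,j<K}h_i(y_1)h_j(y_2)\,[ia_1+ja_2].\]
The coefficients are fixed by $\sigma$, so (i) follows from Lemma \ref{Est}(i).

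The polynomial $h_i$ is a sum of terms $\pm y^{\sum_l l\,m_l}$, one for each $(m_0,\ldots,m_{\beta-1})$ in $\{0,1,2\}^\beta$ with sum $i$. The exponent is least for exactly one such sequence, namely the one that fills the earliest positions first. So the lowest coefficient of $h_i$ is $\pm1$, and $h_i$ is nonzero modulo $p$. Its degree is less than $\beta^2$, so its reduction vanishes at $y=1$ to order less than $\beta^2$. It follows that
\[\ord\big(h_i(y_1)h_j(y_2)[ia_1+ja_2]\big)\leq2\beta^2\leq K^2\qquad\mbox{in }R'.\]
Moreover $(\sigma-1)(ia_1+ja_2)=ie_1+je_2$. By Lemmas \ref{Est}(ii) and \ref{Energy} we may apply Theorem \ref{Key} with $S=B_K$, $N=K^2$ and $D=K^2$. This proves (ii) for $k=\Fp$. Multiplication by $T_q(u_\beta)$ is given by an integer matrix, whose rank over $\Q$ is at least its rank over $\Fp$. So (ii) also holds for $k=\Q$.
\end{proof}

\subsection{A lacunary exponent}\label{Alpha}
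Put
\[\alpha:=1+\sum_{j\geq1}p^{3^j}\in\Zp^\times\qquad\mbox{and}\qquad\delta:=\frac1{120\,(17p)^5}.\]

\begin{prop} For both $k=\Fp$ and $k=\Q$, the sequence $\cork_{H/H_n}(\phi_\alpha)/q^5$ takes values in $[1,2]$. Its upper limit is $2$ and its lower limit is at most $2-\delta$.
\end{prop}
\begin{proof}
Let $\alpha_j$ be the partial sum of $\alpha$ ending with $p^{3^j}$, and let $K=2\alpha_j+1\leq5p^{3^j}$. If $q\leq p^{3^{j+1}}$ then $\alpha\equiv\alpha_j$ modulo $q$, so Lemma \ref{Tele} gives
\[\cork_{H/H_n}(\phi_\alpha)/q^5=2-\rk_q(u_{\alpha_j})/q^5\in[1,2].\]
For $q=p^{3^{j+1}}$, Lemma \ref{Coeff}(i) gives $\rk_q(u_{\alpha_j})/q^5\leq25p^{-3^j}$, which tends to zero.

Now let $q$ be the least power of $p$ greater than $17K^2$. Then $q\leq17pK^2$, and this is at most $p^{3^{j+1}}$ for large $j$. By Lemma \ref{Coeff}(ii), $\rk_q(u_{\alpha_j})\geq\delta q^5$.
\end{proof}

\section{Three-manifolds}

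All closed $3$-manifolds in this section are connected and oriented. Given a surjection $\pi_1Y\to\Gamma$ and a finite quotient $Q$ of $\Gamma$, we write $Y_Q$ for the corresponding regular cover of $Y$.

\subsection{Surgery on null-homotopic links}\label{Surgery}
We recall a standard computation. Let $\mathcal L$ be a link in $Y$ with null-homotopic components, and let $Y'$ be obtained by Dehn surgery on $\mathcal L$. Every curve on the boundary of the exterior of $\mathcal L$ is null-homotopic in $Y$. Hence $\pi_1Y\to\Gamma$ induces a surjection $\pi_1Y'\to\Gamma$, and $Y'_Q$ is obtained from $Y_Q$ by surgery on the preimage $\widetilde{\mathcal L}$ of $\mathcal L$.

Choose a $2$-chain bounded by each component of $\widetilde{\mathcal L}$, and let $Z$ be the exterior of $\widetilde{\mathcal L}$. The inclusion of $Z$ and the intersection numbers with these chains define a map
\[H_1(Z;\Z)\longrightarrow H_1(Y_Q;\Z)\oplus\Z^{\pi_0(\widetilde{\mathcal L})}.\]
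It is an isomorphism, because $H_1(Z;\Z)\to H_1(Y_Q;\Z)$ is onto with kernel generated by the meridians, and these map to the standard basis of the second summand. The surgery curves also map into the second summand. If $\Lambda$ is the square matrix of their images, then
\begin{equation}\label{H1}
H_1(Y'_Q;\Z)\cong H_1(Y_Q;\Z)\oplus\coker\Lambda.
\end{equation}

\subsection{Realising a relation}\label{Realise}
The construction below is the one Levine \cite{Lev} used to realise knot polynomials.

\begin{lem} Let $Y$ be a closed $3$-manifold with a surjection $\pi_1Y\to\Gamma$, and let $\phi\in\Z[\Gamma]$. There is a closed $3$-manifold $Y'$ with a surjection $\pi_1Y'\to\Gamma$ such that
\[b_1(Y'_Q;k)=b_1(Y_Q;k)+2\cork_Q(\phi)\]
for every finite quotient $Q$ of $\Gamma$ and for both $k=\Fp$ and $k=\Q$.
\end{lem}
\begin{proof}
Write $\phi=\sum_i\varepsilon_i\gamma_i$ with $\varepsilon_i=\pm1$ and $\gamma_i\in\Gamma$. Choose disjoint embedded discs $\Delta$ and $\Delta'$ in a ball containing the base point, and let $J=\partial\Delta$. Enlarge $\Delta'$ by pushing disjoint thin fingers out of its boundary. The $i$-th finger follows a path representing $\gamma_i$ and is pierced by $J$ exactly once, near its tip, with sign $\varepsilon_i$. The enlarged disc is still embedded; let $J'$ be its boundary. Frame $J$ and $J'$ by their discs, and let $Y'$ be the result of surgery on $J\cup J'$.

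The lifts of $\Delta$ to $Y_Q$ are disjoint embedded discs, so the lifts of $J$ have zero framings and zero mutual linking numbers. The same holds for $J'$. Index both families of lifts by $Q$. The linking number of the lift $\eta J'$ with the lift $\gamma J$ is the coefficient of $\gamma$ in $\eta\phi\in\Z[Q]$. Hence
\[\Lambda=\begin{pmatrix}0&B\\B^{\mathsf T}&0\end{pmatrix},\]
where $B$ is the matrix of right multiplication by $\phi$ on $\Z[Q]$. Over $k$, both $B$ and $B^{\mathsf T}$ have corank $\cork_Q(\phi)$. Now use \eqref{H1}.
\end{proof}

\subsection{Making the manifold hyperbolic}\label{Hyp}
Myers \cite[Theorem 1.1]{My} showed that every knot in a closed orientable $3$-manifold is homotopic to one whose exterior is irreducible, boundary-irreducible, anannular and atoroidal. By Thurston's theorems \cite{Th}, the complement of such a knot is hyperbolic of finite volume, and all but finitely many of its Dehn fillings are hyperbolic.

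\begin{lem} Let $Y$ be a closed $3$-manifold with a surjection $\pi_1Y\to\Gamma$. There is a closed hyperbolic $3$-manifold $X$ with a surjection $\pi_1X\to\Gamma$ such that $b_1(X_Q;k)=b_1(Y_Q;k)$ for every finite quotient $Q$ of $\Gamma$ and for both $k=\Fp$ and $k=\Q$.
\end{lem}
\begin{proof}
Choose a null-homotopic knot in $Y$ with hyperbolic complement, with meridian $\mu$ and some longitude $\mu'$. For large $l$, filling along $\mu+pl\mu'$ gives a hyperbolic manifold $X$. The matrix $\Lambda$ in \eqref{H1} is then congruent to the identity modulo $p$, so $\coker\Lambda$ is finite of order prime to $p$.
\end{proof}

\subsection{A tower with small homology}\label{Base}
Let $G=\SL_m(\Zp)$ with $m\geq5$. From now on $G_n$ is the kernel of reduction modulo $q$, and $Q_n=G/G_n$. Write $g_{ij}(z)$ for the elementary matrix with entry $z$ in position $(i,j)$. Let $\Gamma$ be the subgroup generated by all $g_{ij}(1)$ and $g_{ij}(\alpha)$, where $\alpha$ is as in (\ref{Alpha}). Then $\Gamma$ maps onto every $Q_n$.

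The next lemma uses a chain of commuting generators to bound homology growth, as in \cite{AGN}.

\begin{lem} There is a closed $3$-manifold $Y$, a surjection $\pi_1Y\to\Gamma$ and a constant $C_0$ such that $b_1(Y_{Q_n};k)\leq C_0|Q_n|/q$ for all $n$ and for both $k=\Fp$ and $k=\Q$.
\end{lem}
\begin{proof}
Two of the chosen generators commute if their nonzero off-diagonal entries lie in the same row or in the same column. So we can list all of them, with repetitions, as $\gamma_1,\ldots,\gamma_s$ in such a way that consecutive terms commute. Each $\gamma_i$ has order $q$ in $Q_n$, because $\alpha$ is a unit.

Let $Z$ be the exterior of the open chain of $s$ circles in $S^3$, which is a connected sum of $s-1$ Hopf links. Then
\[\pi_1Z=\langle\mu_1,\ldots,\mu_s\mid[\mu_i,\mu_{i+1}]=1\mbox{ for }1\leq i<s\rangle,\]
where $\mu_i$ is a meridian of the $i$-th circle. Send $\mu_i$ to $\gamma_i$. Let $Y$ be the double of $Z$, and use the folding map $Y\to Z$ to define $\pi_1Y\to\Gamma$.

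The group $\pi_1Z$ is an iterated amalgam of $s-1$ copies of $\Z^2$ along $s-2$ copies of $\Z$. Each of these subgroups contains some $\mu_i$, and so has at most $|Q_n|/q$ orbits on $Q_n$. By Shapiro's lemma, each orbit contributes $2$ to $\dim H_1(\Z^2,k[Q_n])$ or $1$ to $\dim H_0(\Z,k[Q_n])$, respectively. The Mayer--Vietoris sequence now gives
\[b_1(Z_{Q_n};k)\leq3s|Q_n|/q.\]
In the same way, $Z_{Q_n}$ has at most $s|Q_n|/q$ boundary components. As $Y_{Q_n}$ is the double of $Z_{Q_n}$, a second use of Mayer--Vietoris gives
\[b_1(Y_{Q_n};k)\leq2b_1(Z_{Q_n};k)+b_0(\partial Z_{Q_n};k)\leq7s|Q_n|/q.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{ThmC}}\label{PfC}
Embed the group $H$ of case (II) of (\ref{Groups}) in $G$ by
\begin{gather*}
g\mapsto g_{12}(1),\qquad x_1\mapsto g_{24}(1),\qquad x_2\mapsto g_{25}(1),\\
y_0\mapsto g_{13}(1),\qquad y_1\mapsto g_{14}(1),\qquad y_2\mapsto g_{15}(1).
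\end{gather*}
The defining relations hold because $g_{12}(1)g_{2j}(1)g_{12}(1)^{-1}=g_{2j}(1)g_{1j}(1)$ for $j\geq3$. The off-diagonal entries of the image of $[a]g^z$ are $z$, the coordinates of $a$, and zeros. So $H\cap G_n=H_n$. Moreover $\phi_\alpha\in\Z[\Gamma]$, and \eqref{Ind} gives
\[\cork_{Q_n}(\phi_\alpha)=\frac{|Q_n|}{q^6}\cork_{H/H_n}(\phi_\alpha).\]

Let $Y$ and $C_0$ be as in Lemma \ref{Base}, and choose an integer $N$ with $2N\delta>C_0$. Apply Lemma \ref{Realise} $N$ times with $\phi=\phi_\alpha$, and then apply Lemma \ref{Hyp}. We obtain a closed hyperbolic $3$-manifold $X$ and a surjection $\rho:\pi_1X\to\Gamma\subseteq G$ such that
\[\frac{q\,b_1(X_n;k)}{|Q_n|}=\frac{q\,b_1(Y_{Q_n};k)}{|Q_n|}+2N\,\frac{\cork_{H/H_n}(\phi_\alpha)}{q^5}.\]
The first term on the right lies in $[0,C_0]$. By Proposition \ref{Alpha}, the left-hand side always lies in $[2N,4N+C_0]$. Its upper limit is at least $4N$, and its lower limit is at most
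\[C_0+4N-2N\delta<4N.\]
Finally, $|Q_n|/q$ is a constant multiple of $p^{(d-1)n}$. The theorem follows. \qed

\end{document}
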